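\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\cF}{\mathcal F}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\vnil}{\mathrm{VNil}}
\newcommand{\vcyc}{\mathrm{VCyc}}

\title[Farrell-Jones conjecture for free-by-cyclic groups]{A direct
  proof of the Farrell-Jones conjecture for free-by-cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F65, 18F25.}

\begin{document}

\begin{abstract}
  We give a new proof of the theorem of Bestvina, Fujiwara and
  Wigglesworth that free-by-cyclic groups satisfy the Farrell-Jones
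  conjecture. It rests on a single action on the closed $3$-ball, and
  uses neither train tracks nor relative hyperbolicity.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Farrell-Jones Conjecture (FJC) \cite{FJ} describes the $K$- and
$L$-theory of a group ring in terms of the virtually cyclic subgroups
of the group. For torsion-free groups it implies that the Whitehead
group is trivial and that the Borel conjecture holds in dimensions
$\geq 5$. Throughout, we mean the version with coefficients in additive
categories.

The purpose of this note is to give a simpler proof of the first of the
following two results of Bestvina, Fujiwara and Wigglesworth. The
second is a formal consequence.

\begin{theorem}[\cite{BFW}]\label{thm:FJC}
  For every $n$ and every automorphism $\Phi$ of the free group $F_n$,
  the group $F_n\rtimes_\Phi\Z$ satisfies FJC in $K$-theory and in
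  $L$-theory.
\end{theorem}

\begin{theorem}[\cite{BFW}]\label{thm:extensions}
  Let $1\to F_n\to\Gamma\to\Lambda\to 1$ be exact. If $\Lambda$
  satisfies FJC in $K$-theory (resp.\ $L$-theory), then so does
  $\Gamma$.
\end{theorem}

The proof in \cite{BFW} depends on the structure theory of $\Phi$. When
$\Phi$ grows exponentially, it uses the relative hyperbolicity of the
mapping torus \cite{GL,Ghosh,DL} and Bartels' theorem on relatively
hyperbolic groups \cite{Bar}. When $\Phi$ grows polynomially, it is an
induction that uses improved relative train tracks \cite{BFH}, finite
generation of fixed subgroups, and Knopf's theorem on acylindrical
actions on trees \cite{Knopf}. The generalizations in
\cite{BFW2,AGH} also go through structure theory, and the one in
\cite{BKW} takes Theorem~\ref{thm:FJC} as an input.

We use none of these results, and all automorphisms are treated alike.
Realize $\Phi$ by a diffeomorphism of a handlebody. Then
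$F_n\rtimes_\Phi\Z$ acts on the universal cover of the handlebody,
which $\partial F_n$ compactifies to a $3$-ball. We check that this
action satisfies the criterion of Bartels, L\"uck and Reich
\cite{BLR-hyp,BL}. Away from $\partial F_n$ this is immediate from the
general existence of long thin covers for flows \cite{BLR-covers,KR}, a
tool that already underlies FJC for hyperbolic groups. On
$\partial F_n$ it is an elementary coloring argument, in which the only
fact needed about $\Phi$ is bounded cancellation.

The coloring argument borrows its techniques from descriptive
combinatorics. Using two marker sets that stay away from each other is
an idea of Gao and Jackson \cite{GJ}. Bounding the number of colors
independently of the scale, in order to pass from a normal subgroup to
an extension, is modeled on the work of Conley, Jackson, Marks, Seward
and Tucker-Drob \cite{CJMST} on Borel asymptotic dimension. Marker sets
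for non-invertible maps appear in \cite{CJMST,GH}, and there are related
Borel results for boundaries of hyperbolic groups \cite{NV} and for
commuting maps \cite{SWY}. Lemma~\ref{lem:CV} is the color reduction of
Cole and Vishkin \cite{CV}; compare \cite{KST}. We prove everything we
need from this circle of ideas.

Section~\ref{sec:background} collects the background. Theorem
\ref{thm:FJC} is proved in Section~\ref{sec:proof}, in the stronger
form of Theorem~\ref{thm:main}, and Theorem~\ref{thm:extensions} in
Section~\ref{sec:extensions}.

\section{Background}
\label{sec:background}

\subsection{Finitely $\cF$-amenable actions}

Let $G$ be a countable group and $\cF$ a \emph{family} of subgroups,
that is, a non-empty collection closed under conjugation and passage to
subgroups. The family of virtually cyclic subgroups is denoted $\vcyc$.
A subset $U$ of a $G$-space is an \emph{$\cF$-subset} if its stabilizer
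lies in $\cF$ and each translate $gU$ is equal to $U$ or disjoint from
it. An \emph{$\cF$-cover} is a $G$-invariant cover by open
$\cF$-subsets. It has \emph{order} $\leq N$ if no point lies in more
than $N+1$ members.

\begin{definition}
  An action of $G$ on a space $Z$ is \emph{finitely $\cF$-amenable} if
  there is an $N$ with the following property. For each finite
  $S\subseteq G$, the diagonal $G$-space $G\times Z$ has an $\cF$-cover
  of order $\leq N$ such that every set $S\times\{z\}$ is contained in
  a member of the cover.
\end{definition}

We use long thin covers in the form given by Kasprowski and R\"uping.

\begin{theorem}[{\cite[Theorem 1.1]{KR}}]\label{thm:KR}
  Let $Z$ be a finite-dimensional, second-countable, locally compact
  metric space with a proper isometric $G$-action and a continuous flow
  $(\varphi_\tau)_{\tau\in\R}$ commuting with $G$. For every $\alpha>0$
  there is a $\vcyc$-cover of $Z$ of order $\leq 7\dim Z+7$ such that
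  every segment $\varphi_{[-\alpha,\alpha]}(z)$ is contained in a
  member of the cover.
\end{theorem}

\subsection{The class $\AC(\vnil)$}

Let $\ac^0(\vnil)$ be the class of finitely generated virtually
nilpotent groups. A group lies in $\ac^{k+1}(\vnil)$ if it acts
finitely $\cF$-amenably on a compact Euclidean retract, for some family
$\cF$ of groups in $\ac^k(\vnil)$. The union of these increasing
classes is $\AC(\vnil)$. Hyperbolic groups, and in particular $F_n$,
lie in $\ac^1(\vnil)$ \cite{BLR-covers}. Bartels and Bestvina package
the criterion of \cite{BLR-hyp,BL} as follows.

\begin{proposition}[{\cite[Section 4]{BB}}]\label{prop:AC}
  Each class $\ac^k(\vnil)$ is closed under subgroups, finite products
  and finite index overgroups. Every group in $\AC(\vnil)$ satisfies
  FJC in $K$-theory and in $L$-theory.
\end{proposition}

If $n\leq 1$ then $F_n\rtimes_\Phi\Z$ lies in $\ac^0(\vnil)$. So from
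now on let $F=F_n$ with $n\geq 2$, and
\[
  G=F\rtimes_\Phi\Z=\langle F,t\mid twt^{-1}=\Phi(w),\ w\in F\rangle .
\]
The \emph{height} is the homomorphism $h\colon G\to\Z$ with kernel $F$
and $h(t)=1$. Let $\cF$ be the family of subgroups of $G$ that have a
finite index subgroup embedding in $F\times\Z$. By Proposition
\ref{prop:AC} these all lie in $\ac^1(\vnil)$, and Theorem
\ref{thm:FJC} follows from the next statement.

\begin{theorem}\label{thm:main}
  The group $G$ acts finitely $\cF$-amenably on the closed $3$-ball. In
  particular $G\in\ac^2(\vnil)\subseteq\AC(\vnil)$.
\end{theorem}

\subsection{The boundary of a free group}
\label{sec:boundary}

Fix a basis of $F$. Let $|w|$ denote word length, and let $\beta(b)$ be
the number of elements of length $\leq b$. The boundary $X=\partial F$
is the Cantor set of infinite reduced words. We write $\eta_i$ for the
prefix of length $i$ of $\eta\in X$, and $\sigma$ for the shift, so
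that $\sigma^i\eta=\eta_i^{-1}\eta$. The conjugation action of $G$ on
$F$ extends continuously to $X$, where $F$ acts by left multiplication.

A non-trivial element of $F$ fixes exactly two points of $X$, and point
stabilizers in $F$ are cyclic. So point stabilizers in $G$ are
cyclic-by-cyclic and belong to $\cF$. The centralizer of any
$q\in G\smallsetminus F$ also belongs to $\cF$, since its elements of
height divisible by $h(q)$ form the group $C_F(q)\times\langle
q\rangle$.

By \emph{bounded cancellation} \cite{Cooper}, for each $g\in G$ there
is an integer $b(g)\geq 1$ such that, whenever $v$ is a prefix of
$w\in F$, deleting at most $b(g)$ final letters from $gvg^{-1}$ leaves
a prefix of $gwg^{-1}$. We enlarge $b(g)$ so that also
$|gwg^{-1}|\leq b(g)|w|$ for all $w$. For $\eta\in X$ and $i\geq 0$,
write $g\eta_ig^{-1}=(g\eta)_p\,z$, where $(g\eta)_p$ is the longest
common prefix of $g\eta_ig^{-1}$ and $g\eta$. Then
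\begin{equation}\label{eq:bcc}
  g\sigma^i\eta=z^{-1}\sigma^p(g\eta)\ \text{ without cancellation},
  \qquad |z|\leq b(g),\qquad p\leq b(g)\,i .
\end{equation}

\subsection{Colorings}

A \emph{coloring} is a locally constant map from $X$ to a finite set.

\begin{lemma}\label{lem:CV}
  Let $f_1,\dots,f_d\colon X\to X$ be continuous and let $\pi$ be a
  coloring. There is a coloring $\kappa$ with at most $8^d$ colors such
  that $\pi(x)\neq\pi(f_jx)$ implies $\kappa(x)\neq\kappa(f_jx)$, for
  all $x$ and $j$.
\end{lemma}

\begin{proof}
  Taking products of colorings, we may assume that there is a single
  map $f$. Suppose $\pi$ has values in $\{0,1\}^m$. Let $i(x)$ be the
  first coordinate in which $\pi(x)$ and $\pi(fx)$ differ, or $1$ if
  they are equal, and put $\pi'(x)=(i(x),\pi(x)_{i(x)})$. If
  $\pi(x)\neq\pi(fx)$ then $\pi'(x)\neq\pi'(fx)$, because when the
  first entries agree the second entries differ. The coloring $\pi'$
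  has at most $2m$ colors, and $2m\leq 2^{m-1}$ for $m\geq 4$. Repeat
  until $m\leq 3$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

A \emph{label} is a locally constant map $\lambda$ from $X$ to a
$G$-set whose point stabilizers lie in $\cF$. For a finite set
$S\subseteq G$, we say that $\lambda$ is \emph{$S$-equivariant at}
$\xi\in X$ if $\lambda(s\xi)=s\lambda(\xi)$ for all $s\in S$. This is
an open condition on $\xi$. We first deduce the theorem from the
following proposition.

\begin{proposition}\label{prop:labels}
  Let $S\subseteq G$ be finite, with $1\in S=S^{-1}$. There are six
  labels such that at each point of $X$ at least one of them is
  $S$-equivariant.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  \emph{The action.} Let $F$ act on the ball $\B=\mathbb H^3\cup S^2$
  as a classical Schottky group, and identify the limit set with $X$.
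  Then $\Omega=\B\smallsetminus X$ is the universal cover of the
  compact handlebody $\Omega/F$. Moreover, if $w_i\in F$ converge to
  $\xi\in X$, then $w_iy\to\xi$ uniformly for $y$ in compact subsets of
  $\Omega$.

  Permuting, flipping and sliding handles realizes the Nielsen
  generators, so every outer automorphism of $F$ is induced by a
  diffeomorphism of $\Omega/F$. (This is classical, due to Zieschang,
  McMillan and Griffiths; see \cite[Section 6]{Hensel}.) A suitable
  lift is a diffeomorphism $t$ of $\Omega$ with $twt^{-1}=\Phi(w)$ for
  all $w\in F$. Thus $G$ acts on both $\Omega$ and $X$. Suppose
  $x_i\in\Omega$ converge to $\xi\in X$, and write $x_i=w_iy_i$ with
  $w_i\in F$ and the $y_i$ in a compact subset of $\Omega$. Then
  $w_i\to\xi$, so $tx_i=\Phi(w_i)ty_i\to t\xi$. Hence $t$ is a
  homeomorphism of $\B$, and $G$ acts on $\B$.

  Now fix a finite set $S\subseteq G$. We may assume $1\in S=S^{-1}$.

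  \emph{The cover over $\Omega$.} Let $G$ act on $\Omega\times\R$ by
  $g(x,\tau)=(gx,\tau+h(g))$. This is the deck group action over the
  mapping torus of our diffeomorphism, so it is proper and preserves a
  Riemannian metric. It commutes with the flow that translates $\R$.
  Apply Theorem~\ref{thm:KR} with $\alpha>\max_{s\in S}|h(s)|$, and
  pull the cover back along the equivariant map
  $(g,x)\mapsto(x,h(g))$. We get a $\vcyc$-cover of $G\times\Omega$ of
  order $\leq 35$ such that each $S\times\{x\}$ with $x\in\Omega$ lies
  in a member.

  \emph{The cover near $X$.} Let $\lambda\colon X\to E$ be one of the
  six labels. Its non-empty fibers are finitely many disjoint compact
  sets, so it extends to a locally constant map on an open neighborhood
  $V$ of $X$ in $\B$. The sets
  \[
    U_e=\{(g,x)\in G\times\B \mid g^{-1}x\in V,\
    g\lambda(g^{-1}x)=e\},\qquad e\in E,
  \]
  are open and pairwise disjoint, and $gU_e=U_{ge}$. So the non-empty
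  ones are $\cF$-subsets. If $\lambda$ is $S$-equivariant at $\xi$,
  then $S\times\{\xi\}\subseteq U_{\lambda(\xi)}$.

  Add these six collections to the cover of $G\times\Omega$. The result
  is invariant, has order $\leq 41$, and has a member containing
  $S\times\{x\}$ for every $x\in\B$. It covers $G\times\B$ because
  $1\in S$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:labels}}

Two labels will take care of the fixed points of finitely many elements
of $G$. The other four take values in $G/F=\Z$. They select a point on
each $\langle t\rangle$-orbit, by a local rule applied to one of the
colorings in the next lemma. The range of the rule grows with the
number $D$ of colors, so it is essential that $D$ is independent of
$r$. Put
\[
  P_r=\{ut^k\mid u\in F,\ |u|\leq r,\ |k|\leq r\}.
\]

\begin{lemma}\label{lem:colorings}
  For every $\ell\geq 1$ there is $D$ such that for every $r\geq\ell$
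  there is a finite set $Q\subseteq G\smallsetminus\{1\}$ with the
  following property. Let $Y\subseteq X$ be a compact set in which no
  element of $Q$ has a fixed point. Then there are colorings
  $c_1,c_2\colon X\to\{1,\dots,D\}$ such that for each $\xi\in Y$, some
  $c\in\{c_1,c_2\}$ satisfies:
  \begin{enumerate}[\upshape(a)]
  \item $c(ut^k\xi)=c(t^k\xi)$ for all $ut^k\in P_r$;
  \item the colors $c(t^k\xi)$, $|k|\leq\ell$, are pairwise distinct.
  \end{enumerate}
\end{lemma}

We prove the lemma in \S\ref{sec:colorings}. Given $S$, choose an even
$\ell\geq 2$ with $|h(s)|\leq\ell/2$ for $s\in S$, and let $D$ be given
by the lemma. Let $I=\{k\in\Z\mid |k|\leq(2D+5)\ell\}$, and choose
$r\geq\ell$ with $t^{-k}s\in P_r$ for all $k\in I$ and $s\in S$. The
lemma now provides $Q$. Replacing elements of $Q$ by non-zero powers
only enlarges their fixed sets, so we may assume that all elements of
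$Q\smallsetminus F$ have the same height.

\medskip\noindent\emph{Near the fixed points.}
Let $Q'=\{sqs^{-1}\mid s\in S,\ q\in Q\smallsetminus F\}$. Let $X_1$ be
the set of $\xi$ such that some point of $S\xi$ is fixed by an element
of $Q\cap F$ or by two distinct elements of $Q'$. Two such elements
differ by a non-trivial element of $F$, so $X_1$ is finite. Choose a
locally constant map $\lambda_1\colon X\to X$ that is the identity on
$SX_1$. By \S\ref{sec:boundary} it is a label. It is $S$-equivariant on
an open set $O_1\supseteq X_1$.

Let $X_2$ be the compact set of points outside $O_1$ that are fixed by
an element of $Q$. If $q\in Q$ fixes $\xi\in X_2$, then $q\notin F$,
and for $s\in S$ the unique element of $Q'$ fixing $s\xi$ is
$sqs^{-1}$. Send each point of $SX_2$ to the element of $Q'$ that fixes
it. The fibers of this map are finitely many disjoint compact sets, so
it extends to a locally constant map $\lambda_2\colon X\to
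G\smallsetminus F$. With $G$ acting on the target by conjugation,
$\lambda_2$ is a label, again by \S\ref{sec:boundary}. It is
$S$-equivariant on an open set $O_2\supseteq X_2$.

\medskip\noindent\emph{Away from the fixed points.}
To any sequence $a\colon\Z\to\{1,\dots,D\}$ we associate a set
$M(a)\subseteq\Z$, built in $D$ stages: at stage $i$, add all $k$ with
$a(k)=i$ that are at distance $>2\ell$ from everything added at earlier
stages. The construction commutes with translations, and:
\begin{itemize}
\item every integer is within $2\ell$ of $M(a)$;
\item whether $k\in M(a)$ depends only on the values of $a$ within
  $2D\ell$ of $k$;
\item if $a$ is injective on $[-\ell,\ell]$, then $M(a)$ has at most
  one point there.
\end{itemize}
Let $\mu(a,j)=\min\{k\in M(a)\mid k\geq j\}$. By the first two
properties, the numbers $\mu(a,\pm\ell/2)$ depend only on $a|_I$.

Apply Lemma~\ref{lem:colorings} to $Y=X\smallsetminus(O_1\cup O_2)$.
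For each $c\in\{c_1,c_2\}$ set
\[
  a_\xi(k)=c(t^{-k}\xi),\qquad
  \lambda_c^\pm(\xi)=\mu(a_\xi,\pm\ell/2).
\]
These are four labels with values in $\Z$, where $g$ acts by adding
$h(g)$. Let $\xi\in Y$ and let $c$ satisfy (a) and (b) at $\xi$. By (a)
and the choice of $r$, we have $a_{s\xi}(k)=a_\xi(k-h(s))$ for $k\in I$
and $s\in S$. Therefore
\[
  \lambda_c^\pm(s\xi)=h(s)+\mu\bigl(a_\xi,\pm\ell/2-h(s)\bigr).
\]
By (b), the set $M(a_\xi)$ misses $[0,\ell)$ or $[-\ell,0)$. In the
first case $\mu(a_\xi,\cdot)$ is constant on $[0,\ell]$, so
$\lambda_c^+$ is $S$-equivariant at $\xi$. In the second case it is
constant on $[-\ell,0]$, so $\lambda_c^-$ is. \qed

\subsection{Proof of Lemma \ref{lem:colorings}}
\label{sec:colorings}

For $C\subseteq X$, a \emph{$C$-mark} of $\eta\in X$ is an integer
$i\geq 0$ with $\sigma^i\eta\in C$. The color of $\eta$ will depend
only on the first of its shifts that lies in a certain sparse clopen
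set $C$. This gives (a) away from $C$, and so we use two such sets, far
from each other.

We start with the constants. Given $\ell$, let
\[
  b=\max_{|k|\leq 2\ell}b(t^k),\qquad d=(4\ell+1)(\beta(b)+5),\qquad
  D=8^d.
\]
Given $r$, choose an integer $R\geq\max(r,b)$ with
\begin{equation}\label{eq:R}
  R>\sum_{g\in P_rP_r^{-1}}(b(g)+1)\,\beta(b(g)),
\end{equation}
and let $Q=P_{5R}^{-1}P_{5R}\smallsetminus\{1\}$. Given $Y$ and
$\xi\in Y$, the points $g\xi$ with $g\in P_{5R}$ are distinct. By
compactness there is $W$ such that the coloring $\pi(\eta)=\eta_W$
satisfies
\begin{equation}\label{eq:distinct}
  \pi(g\xi)\neq\pi(g'\xi)\qquad
  \text{for all $\xi\in Y$ and distinct $g,g'\in P_{5R}$.}
\end{equation}
Call the points $t^k\xi$ with $\xi\in Y$ and $|k|\leq r$
\emph{regular}. If $\eta$ is regular, then the words
$\pi(\sigma^i\eta)$, $0\leq i\leq 5R$, are distinct.

\begin{claim}\label{cl:sparse}
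  There is a clopen set $C_0$ such that the $C_0$-marks of any point
  are at least $R$ apart, and every regular point has a $C_0$-mark in
  $[2R,4R)$.
\end{claim}

\begin{proof}[Proof of Claim]
  Order the words of length $W$ linearly, and consider the clopen set
  of local minima
  \[
    J=\{\eta\mid \pi(\sigma^R\eta)\leq\pi(\sigma^i\eta)
    \text{ for }0\leq i\leq 2R\}.
  \]
  Every $\eta$ has a $J$-mark: look at a late occurrence of the least
  word that occurs infinitely often in the sequence
  $\pi(\sigma^i\eta)$. The first $J$-mark $\nu(\eta)$ is a locally
  constant function, and $\nu(\sigma\eta)=\nu(\eta)-1$ when
  $\nu(\eta)>0$. So the set $C_0=\nu^{-1}\{R,2R,3R,\dots\}$ is clopen,
  and its marks are at least $R$ apart.

  Two $J$-marks $i<j\leq i+R$ force
  $\pi(\sigma^{i+R}\eta)=\pi(\sigma^{j+R}\eta)$. Hence, if $\eta$ is
  regular, its $J$-marks in $[0,4R]$ are more than $R$ apart. Then
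  $\nu(\sigma^i\eta)\geq R$ for some $i\in[2R,3R]$, and fewer than $R$
  further shifts lead into $C_0$.
\end{proof}

\begin{claim}\label{cl:two}
  There are clopen sets $C_1,C_2$ such that, for each
  $C\in\{C_1,C_2\}$, every point has at most five $C$-marks in $[0,4R)$
  and every regular point has a $C$-mark in $[0,3R)$. Moreover, no set
  $P_r\xi$ meets both $C_1$ and $C_2$.
\end{claim}

\begin{proof}[Proof of Claim]
  Let $C_1=\sigma^{-R}C_0$. Every point has at most four $C_1$-marks in
  $[0,4R)$, and every regular point has one in $[R,3R)$. The set
  \[
    A=\{\eta\mid g\eta\notin C_1\text{ for all }g\in P_rP_r^{-1}\}
  \]
  is clopen and disjoint from $C_1$. We show that every $\eta$ has an
  $A$-mark in $[0,R)$.

  Fix $g\in P_rP_r^{-1}$, and suppose $g\sigma^i\eta\in C_1$ with
  $i<R$. With $p$ and $z$ as in \eqref{eq:bcc} we have
  $|z|\leq b(g)<R$, so $p+R-|z|$ is a $C_0$-mark of $g\eta$ less than
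  $(b(g)+1)R$. There are at most $b(g)+1$ such marks. The mark and $z$
  determine $p$, hence $g\eta_ig^{-1}=(g\eta)_pz$, hence $i$. Thus $g$
  excludes at most $(b(g)+1)\beta(b(g))$ values of $i$, and by
  \eqref{eq:R} some $i<R$ remains.

  Let $C_2$ be the set of $\eta\in A$ whose first positive
  $(A\cup C_1)$-mark is a $C_1$-mark. That mark is at most $R$, so
  $C_2$ is clopen. Between any two $C_2$-marks there is a $C_1$-mark,
  which gives the bound five. For a regular point, the last $A$-mark
  preceding a $C_1$-mark in $[R,3R)$ is a $C_2$-mark. The final
  assertion holds because $C_2\subseteq A$.
\end{proof}

Say that $y\in X$ \emph{follows} $x\in X$ if, for some $|k|\leq 2\ell$,
either $y=zt^kx$ with $z\in F$ and $|z|\leq b$, or $y=\sigma^m(t^kx)$
with $0\leq m<4R$.

\begin{claim}\label{cl:follow}
  Let $x=\sigma^i\eta$ and $y=\sigma^j(t^k\eta)$, where $i,j<3R$ and
  $|k|\leq 2\ell$. Then one of $x,y$ follows the other.
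\end{claim}

\begin{proof}[Proof of Claim]
  Let $v=\eta_i$ and $w=(t^k\eta)_j$, and apply \eqref{eq:bcc} with
  $g=t^k$. If $p\leq j$, then $y=\sigma^{|z|+j-p}(t^kx)$ follows $x$.
  So we may assume $p>j$, and then $w$ is a prefix of $\Phi^k(v)$.
  Exchanging the roles of $x$ and $y$, we may also assume that $v$ is a
  prefix of $\Phi^{-k}(w)$, say $\Phi^{-k}(w)=vz'$. Bounded
  cancellation for $t^{-k}$, applied to the prefix $w$ of $\Phi^k(v)$,
  gives $|\Phi^{-k}(w)|\leq|v|+b$. So $|z'|\leq b$, and
  $x=v^{-1}\eta=z't^{-k}w^{-1}t^k\eta=z't^{-k}y$ follows $y$.
\end{proof}

We can now define the colorings. Fix $C\in\{C_1,C_2\}$. For each
$|k|\leq 2\ell$ consider the maps $x\mapsto zt^kx$ with $|z|\leq b$,
together with the five maps $x\mapsto\sigma^m(t^kx)$, where $m$ is the
first, \dots, fifth $C$-mark of $t^kx$ in $[0,4R)$, or $0$ if that mark
does not exist. These are $d$ continuous maps $f_1,\dots,f_d$, and by
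Claim~\ref{cl:two} every point of $C$ that follows $x$ is one of the
points $f_jx$. Let $\kappa\colon X\to\{1,\dots,D\}$ be obtained from
$\pi$ and these maps by Lemma~\ref{lem:CV}. Define
\[
  c(\eta)=\kappa(\rho(\eta)),\qquad\rho(\eta)=\sigma^i\eta,
\]
where $i$ is the first $C$-mark of $\eta$ in $[0,4R)$, or $0$ if there
is none. The two choices of $C$ give the colorings $c_1$ and $c_2$.

Let $\xi\in Y$, and use Claim~\ref{cl:two} to choose $C$ disjoint from
$P_r\xi$. We check (a) and (b) for the corresponding $c$.

(a) Let $ut^k\in P_r$ and $\eta=t^k\xi$. If $j$ letters of $u$ cancel
in the product $u\eta$, then $\sigma^{|u|-j}(u\eta)=\sigma^j\eta$. Up
to this common point, the shifts of $u\eta$ and of $\eta$ all lie in
$P_r\xi$, hence outside $C$. So the two sequences of shifts first enter
$C$ at the same point. This happens before time $3R$ for the regular
point $\eta$, and thus before time $3R+r\leq 4R$ for $u\eta$. Hence
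$\rho(u\eta)=\rho(\eta)$.

(b) Let $k\neq k'$ lie in $[-\ell,\ell]$. By Claims~\ref{cl:two}
and~\ref{cl:follow}, the points $x=\rho(t^k\xi)$ and
$y=\rho(t^{k'}\xi)$ lie in $C$ and one follows the other. So one is the
image of the other under some $f_j$. They are translates of $\xi$ by
elements of $P_{5R}$ of different heights, so $\pi(x)\neq\pi(y)$ by
\eqref{eq:distinct}. Therefore $\kappa(x)\neq\kappa(y)$. \qed

\section{Extensions}
\label{sec:extensions}

We finish with the standard deduction of Theorem~\ref{thm:extensions},
as in \cite{BFW}.

\begin{proof}[Proof of Theorem \ref{thm:extensions}]
  Since $\Lambda$ satisfies FJC, the transitivity principle
  \cite[Lemma 2.3 and Theorem 2.4]{BLR-appl} shows that $\Gamma$ does,
  provided that FJC holds for every subgroup of $\Gamma$ with virtually
  cyclic image in $\Lambda$. Such a subgroup has a finite index
  subgroup that embeds in a group $F_n\rtimes\Z$. By Theorem
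  \ref{thm:main} and Proposition~\ref{prop:AC}, it lies in $\AC(\vnil)$
  and satisfies FJC.
\end{proof}

\end{document}
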